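# On the $p$-adic Birch and Swinnerton-Dyer conjecture in rank at most one: a proof by curves of zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Disegni's theorem that the multi-variable $p$-adic Birch and Swinnerton-Dyer conjecture holds, in analytic rank $0$ or $1$, for the base-change of an elliptic curve over $\mathbf Q$ to an imaginary quadratic field. Once the weight is added as a variable, symmetry leaves a single unknown coefficient in the leading term, and one curve of zeros determines it. No families of Heegner points or of Beilinson–Kato classes are used, and two hypotheses on the field become unnecessary.

## 1. Introduction

A prime $p$ of split multiplicative reduction gives the $p$-adic $L$-function of an elliptic curve a zero for which the complex $L$-function does not account. Mazur–Tate–Teitelbaum [MTT] predicted the resulting leading term over $\mathbf Q$. Disegni [Dis] extended the prediction to number fields, where there are several variables, and proved it in low rank over imaginary quadratic fields. His proof goes through the anticyclotomic Iwasawa theory of Heegner points. We show that most of that theory can be replaced by a comparison of Taylor polynomials.

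### 1.1. The conjecture

Fix embeddings of $\overline{\mathbf Q}$ into $\mathbf C$ and $\overline{\mathbf Q}_p$. Let $E/\mathbf Q$ be an elliptic curve of conductor $N$, with good ordinary or multiplicative reduction at $p$. The letter $K$ denotes an imaginary quadratic field of discriminant $D$ prime to $Np$. Let $F$ be $\mathbf Q$ or $K$, let $A=E_F$, and suppose that $r:=\operatorname{ord}_{s=1}L(A,s)\le 1$.

*Analytic side.* Let $\Gamma_F$ be the Galois group of the compositum of the $\mathbf Z_p$-extensions of $F$, viewed as a quotient of the idèle class group. Hypothesis $(L_p)$ of [Dis] asks for a bounded measure $L_p(A)$ on $\Gamma_F$ such that, for $\chi$ of finite order,
$$L_p(A,\chi)=\prod_{\mathfrak p\mid p}e_{\mathfrak p}(\chi)\cdot\frac{L(A,\chi,1)}{|D_F|^{-1/2}\Omega_A}.$$
Here $\Omega_A$ is the Néron period. Let $\alpha_{\mathfrak p}$ be the unit root at $\mathfrak p$. If $\chi_{\mathfrak p}$ has conductor exponent $\mathfrak f>0$, then
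$$e_{\mathfrak p}(\chi)=\alpha_{\mathfrak p}^{-\mathfrak f}\tau(\chi_{\mathfrak p}),\qquad \tau(\chi_{\mathfrak p})=\sum_{x\in(\mathcal O_F/\mathfrak p^{\mathfrak f})^\times}\chi_{\mathfrak p}(x/p^{\mathfrak f})\,\psi(\operatorname{Tr}x/p^{\mathfrak f}),$$
for a fixed character $\psi$ of $\mathbf Q_p$ of level $0$. Otherwise
$$e_{\mathfrak p}(\chi)=(1-\alpha_{\mathfrak p}^{-1}\chi(\mathfrak p)^{-1})(1-\alpha_{\mathfrak p}^{-1}\chi(\mathfrak p)),$$
the second factor being omitted for multiplicative reduction.

*Arithmetic side.* Call $\mathfrak p\mid p$ *exceptional* if $A$ has split multiplicative reduction there. The group $A^\dagger(F)$ is the sum of $A(F)$ and one copy $\mathbf Zq_{\mathfrak p}$ of $\mathbf Z$ for each exceptional $\mathfrak p$, where $q_{\mathfrak p}$ is the Tate period. Let $\tilde r$ be $r$ plus the number of exceptional primes. Put $\tilde e_{\mathfrak p}=1/\operatorname{ord}_{\mathfrak p}q_{\mathfrak p}$ at those primes, and $\tilde e_{\mathfrak p}=e_{\mathfrak p}(\mathbf 1)$ at the others.

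Each continuous homomorphism $\ell\colon\Gamma_F\to\overline{\mathbf Q}_p$ defines a height pairing $\tilde h_\ell$ on $A^\dagger(F)$ (see §2.1). If $r=1$, choose a nonzero $P\in A(F)_{\mathbf Q}$. Set
$$\mathcal R_A(\ell)=\prod_{\mathfrak p\mid p}\tilde e_{\mathfrak p}\cdot\det\tilde h_\ell,\qquad C(A)=\frac{L^{(r)}(A,1)}{|D_F|^{-1/2}\,\Omega_A\,h_{\rm NT}(P,P)^r}.$$
The determinant is taken in the basis formed by $P$ (if $r=1$) and the $q_{\mathfrak p}$, and $h_{\rm NT}$ is the Néron–Tate pairing over $F$.

Hypothesis $({\rm BSD}_\infty)$–1-2 says that $A(F)$ has rank $r$ and that $C(A)\in\mathbf Q^\times$. Conjecture $({\rm BSD}_p)$ says that $A^\dagger(F)_{\mathbf Q_p}$ is Nekovář's extended Selmer group $\tilde H^1_f(F,V_pA)$, and that
$$L_p(A,e^{\ell})=C(A)\,\mathcal R_A(\ell)+O(\tilde r+1).\tag{1.1}$$
Here and below, $O(d)$ stands for terms of total degree at least $d$.

This is the formula of [Dis] with ${\rm Sym}^{\tilde r}\Gamma_F$ read as polynomials in $\ell$. The Tamagawa numbers and lattice indices appearing there cancel against those in the analytic order of the Tate–Shafarevich group. The conjecture for a quotient of $\Gamma_F$ follows by restricting $\ell$.

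### 1.2. Results

Consider the condition

$(*)$ *if $r=1$ and $A$ has an exceptional prime, then $p\ge5$ and $E$ has multiplicative reduction at some prime $m\ne p$.*

**Theorem A.** *Let $A=E$, with $r\le1$, and assume $(*)$. Then $(L_p)$, $({\rm BSD}_\infty)$–1-2 and $({\rm BSD}_p)$ hold.*

**Theorem B.** *Let $A=E_K$, with $r\le1$, and assume $(*)$. Then $(L_p)$, $({\rm BSD}_\infty)$–1-2 and $({\rm BSD}_p)$ hold.*

These contain Theorems A and B of [Dis]. In the exceptional case of rank one, Theorem B there also requires $m$ to be inert when $p$ is inert, and every prime dividing $N$ to split when $p$ splits.

*Outline of proofs.* Let $s$ and $t$ be the cyclotomic and anticyclotomic variables, and let $2+2\kappa$ be the weight in the Hida family of $E$.

Over $\mathbf Q$, in the exceptional case of rank one, the leading term has the form $a\kappa^2+bs^2$, and $a$ was computed by Bertolini–Darmon. By Kato's divisibility the function vanishes wherever a Selmer group is nonzero. The tangent to that locus gives $b/a$.

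Over $K$, with two exceptional primes, the results over $\mathbf Q$ and symmetry give every coefficient except that of $s^rt^2$. The function vanishes where an Euler factor does, and the tangent to that curve gives the missing coefficient. This treats $r=0$ and $r=1$ together.

The one remaining case ($r=1$, $p$ inert and exceptional) amounts to dividing Waldspurger's formula by that of Gross–Zagier.

### 1.3. Miscellaneous remarks

*What is used.* Like [Dis], we quote the complex Gross–Zagier and Waldspurger formulas, the non-exceptional $p$-adic Gross–Zagier formula, and Kolyvagin's theorem. We also keep the Čerednik–Drinfeld uniformisation and the formula of [BD07], which enter [Dis] through [BD98] and [Ven]. The other main inputs are Kato's divisibility for individual forms and the existence of modular symbols in families.

We do not use the following ingredients of [Dis]:

- Venerucci's exceptional zero formula;
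- the $p$-adic Gross–Zagier formula in anticyclotomic families, with its big height pairing;
- the formula of Castella and Molina Blanco;
- the exceptional zero formulas of Bertolini–Darmon in rank zero;
- Pfaffian regulators.

Nor do we need $E[p]$ to be irreducible, as in [Ven], or the inert part of $N$ to be squarefree, as in [Dis, §§4–5].

*Earlier ideas.* The method of reading a derivative from the weight variable is due to Greenberg–Stevens [GS]. Hsieh [Hsi, §8] applied it, through triple product $L$-functions, to the anticyclotomic formula in rank zero; this is the closest precedent for §4.2. The height–weight determinant of §3.1 is Venerucci's [Ven, §4], who relates it to the $L$-function through Beilinson–Kato classes in families. The argument of §4.3 is essentially that of [BD98]. The use of (2.3) to fix constants follows [Tak] and [Dis].

*Two corrections.* The unramified factor $e_{\mathfrak p}$ above is the standard one, forced by the ramified values; it is misprinted in [Dis]. The explicit special case of Theorem B stated as Theorem C in [Dis] lacks a term; see Remark 4.1.

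## 2. Foundations

### 2.1. Heights and base-change

Let $\log$ be the logarithm with $\log p=0$, and let $\ell_{\mathbf Q}$ be the homomorphism on $\Gamma_{\mathbf Q}$ equal to $\log$ on $\mathbf Q_p^\times$. Put $\ell^+=\ell_{\mathbf Q}\circ{\rm N}_{F/\mathbf Q}$. Let $\ell^-$ be the homomorphism on $\Gamma_K$ equal to $\log(z/\bar z)$ on $(\mathcal O_K\otimes\mathbf Z_p)^\times$. It factors through the anticyclotomic quotient $\Gamma^-\cong\mathbf Z_p$, and every $\ell$ on $\Gamma_K$ has the form $s\ell^++t\ell^-$.

When $p\mid N$, write $q\in\mathbf Q_p^\times$ for the Tate period, and put
$$n=\operatorname{ord}_pq,\qquad \mathcal L=\log q/n.$$
By [BDGP], $q$ is transcendental, so $\mathcal L\neq0$.

The pairing $\tilde h_\ell$ is the Bockstein pairing of [Nek, Ch. 11]. It is symmetric and Galois-equivariant, and it extends the canonical height $h_\ell$ on $A(F)$. Distinct periods are orthogonal, and
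$$\tilde h_\ell(q_{\mathfrak p},q_{\mathfrak p})=\ell_{\mathfrak p}(q),\qquad \tilde h_\ell(P,q_{\mathfrak p})=\ell_{\mathfrak p}(y_P),$$
where $y_P\in\mathcal O_{F,\mathfrak p}^\times\otimes\mathbf Q$ is the unit representing $P$ on the Tate curve.

Hypothesis $(L_p)$ is known: see [MTT] over $\mathbf Q$, and [PR88], [Dis17, Theorem A] and [Wil] over $K$.

Let $\eta$ be the quadratic character of $K$, let $E'$ be the twist of $E$ by $\eta$, and put $\rho=|D|^{1/2}\Omega_E\Omega_{E'}/\Omega_{E_K}\in\mathbf Q^\times$. For $A=E_K$ we have
$$L_p(A,e^{s\ell^+})=\rho\,L_p(E,e^{s\ell_{\mathbf Q}})L_p(E',e^{s\ell_{\mathbf Q}}),\qquad C(A)=2^{-r}\rho\,C(E)C(E').\tag{2.1}$$
The first identity follows by interpolation, using the Hasse–Davenport relation if $p$ is inert. The second holds because heights over $K$ are twice those over $\mathbf Q$.

By Gross–Zagier and Kolyvagin [GZ, Kol], a curve over $\mathbf Q$ of analytic rank at most one satisfies $({\rm BSD}_\infty)$–1-2 and has finite Tate–Shafarevich group. Applying this to $E$ and $E'$ gives all assertions of Theorems A and B other than (1.1).

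**Lemma 2.1.** *If $A=E_K$ has at most one exceptional prime, then $\mathcal R_A(s\ell^+)=2^r\,\mathcal R_E(s\ell_{\mathbf Q})\,\mathcal R_{E'}(s\ell_{\mathbf Q})$.*

*Proof.* The Gram matrix for $A$ is twice the orthogonal sum of those for $E$ and $E'$, which contributes $2^{\tilde r}$. If there is no exceptional prime, then $\prod\tilde e_{\mathfrak p}(A)=\tilde e_p(E)\tilde e_p(E')$. If there is one, then $p$ is inert and exactly one of $E,E'$ is split at $p$. These two products are then $1/n$ and $2/n$. ∎

### 2.2. Gross–Zagier and Waldspurger formulas

Suppose that $A=E_K$ has analytic rank one. Let $\phi$ be the newform of $E$, and put
$$\Pi=8\pi^2\int_{\Gamma_0(N)\backslash\mathfrak H}|\phi|^2\,dx\,dy,\qquad u=|\mathcal O_K^\times|/2.$$
Consider the indefinite quaternion algebra ramified at the inert primes dividing $N$ to an odd power, and an order $R\supset\mathcal O_K$ in it of discriminant $N$. Let $X$ be the associated Shimura curve, and let $f\colon X\to E$ be a nonconstant map sending the Hodge class to a torsion point. Let $P_K\in E(K)$ be the sum of the images of the $\operatorname{Pic}\mathcal O_K$-conjugates of a CM point of conductor $1$.

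**Theorem 2.2** (Gross–Zagier, Yuan–Zhang–Zhang; [CST, Theorem 1.5]).
$$L'(A,1)=\frac{\Pi}{u^2|D|^{1/2}}\cdot\frac{h_{\rm NT}(P_K,P_K)}{\deg f}.\tag{2.2}$$

**Theorem 2.3** ([PR87]; [Dis17, Theorem B], with its correction). *Suppose that all primes dividing $Np$ split in $K$ and that no prime is exceptional. Then*
$$\frac{d}{ds}L_p(A,e^{s\ell^+})\Big|_{s=0}=\prod_{\mathfrak p\mid p}e_{\mathfrak p}(\mathbf 1)\cdot\frac{\Pi}{u^2\,\Omega_A}\cdot\frac{h_{\ell^+}(P_K,P_K)}{\deg f}.$$

Suppose now that $p\mid N$ is inert in $K$. We recall the Čerednik–Drinfeld description of $X$ at $p$ (see [BC], [BD98] and [BG]).

Let $B\supset K$ be the definite algebra obtained by exchanging the invariants at $p$ and $\infty$. Let $\mathcal E$ be the set of oriented edges of the tree of $B_p^\times={\rm GL}_2(\mathbf Q_p)$. The Shimura set
$$Y=B^\times\backslash(\mathcal E\times\widehat B^{p,\times}/\widehat R^{p,\times})$$
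is the set of edges of the dual graph of $X$. The length $w_y$ of an edge $y$ is the order of its stabiliser modulo the centre.

Pull back by $f$ a generator of the character group of the toric reduction of $E$. The result is a cycle $\sum_y\varphi(y)w_y^{-1}[y]$, where $\varphi\colon Y\to\mathbf Z$ is a Jacquet–Langlands transfer of $\phi$. The generator has monodromy norm $n$, and $f_*f^*=\deg f$. Hence
$$\langle\varphi,\varphi\rangle:=\sum_{y\in Y}\varphi(y)^2/w_y=n\deg f.\tag{2.3}$$

Let $v_0$ be the vertex fixed by $K_p^\times$. For $g\in\widehat B^{p,\times}$ there is a $\mathbf Z$-valued measure $m_g$ on $\mathbf P^1(\mathbf Q_p)$, of total mass $0$. It gives the set of ends through an edge $e$ the mass $a_p(E)^{d(e)}\varphi(e,g)$, where $d(e)$ is the distance from $v_0$ to the origin of $e$.

Each $z\in K_p-\mathbf Q_p$ defines a point $[z,g]\in X(K_p)$. If $y\in\mathcal O_{K,p}^\times\otimes\mathbf Q$ represents its image under $f$, the Manin–Drinfeld theorem gives
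$$\log(y/\bar y)=\pm\int_{\mathbf P^1(\mathbf Q_p)}\log\frac{x-z}{x-\bar z}\,dm_g(x),\tag{2.4}$$
with a sign independent of $z$ and $g$. The CM points defining $P_K$ may be taken to be the $[z_0,g]$, where $z_0$ is fixed by $K_p^\times$ and $g\in\widehat K^{p,\times}$ runs over representatives of $\operatorname{Pic}\mathcal O_K$.

**Theorem 2.4** (Waldspurger; [CST, Theorem 1.8]). *Let $e_j$ be the $j$-th edge on the path from $v_0$ to $\infty$. For a ring class character $\chi$ of conductor $p^j$, $j\geq1$,*
$$L(A,\chi,1)=\frac{\Pi}{p^j|D|^{1/2}\langle\varphi,\varphi\rangle}\,\Big|\sum_{b\in\operatorname{Pic}(\mathbf Z+p^j\mathcal O_K)}\chi(b)\,\varphi(b\cdot(e_j,1))\Big|^2.$$

### 2.3. The weight variable

Let $E$ have split multiplicative reduction at $p$, and write $N=pM$. For $\kappa$ in a small disc $U$ about $0$, let $\phi_\kappa$ be the member of weight $2+2\kappa$ of the Hida family through $\phi$. Its $U_p$-eigenvalue satisfies
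$$\alpha(\kappa)=1-\mathcal L\kappa+O(2)\tag{2.5}$$
([GS]; [Col] for arbitrary $p$). Call $\kappa\in U$ *classical* if it is a non-negative integer divisible by $2(p-1)$. For classical $\kappa>0$, the form $\phi_\kappa$ is the ordinary stabilisation of a newform on $\Gamma_0(M)$. We shrink $U$ and extend scalars freely.

Let $F$ be $\mathbf Q$, or a field $K$ in which $p$ splits. Put $\mathcal O_p=\mathcal O_F\otimes\mathbf Z_p$, and let the ideals $I_i$, prime to $N$, represent the class group. There is a family of overconvergent modular eigensymbols for $\phi_\kappa$ over $F$: see [GS] and [Bel] for $\mathbf Q$, and [Wil] and [BW, §2.4 and Theorem A] for $K$. (Our forms have slope zero and no CM, so they meet the hypotheses of [BW].)

The values of this family at $\{0\}-\{\infty\}$ are $\mathcal O(U)$-valued distributions $\mu_i$ on $\mathcal O_p$, with two properties.

**(a)** If $\mathfrak p\mid p$ and $\mathfrak pI_i$ is in the class of $I_j$, then for a generator $\beta$ of $\mathfrak pI_iI_j^{-1}$,
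$$\alpha(\kappa)\int_{\mathfrak p\mathcal O_p}g(z)\,d\mu_i=\int_{\mathcal O_p}g(\beta z)\,d\mu_j .$$
This is the $U_{\mathfrak p}$-eigenvalue equation, restricted to $\mathfrak p\mathcal O_p$.

**(b)** Put $\mathbf L(\kappa,\chi)=\sum_i\chi(I_i)\int_{\mathcal O_p^\times}\chi\,d\mu_i$. For classical $\kappa$ this is a bounded measure on $\Gamma_F$. For $\chi$ of finite order ramified at every $\mathfrak p\mid p$,
$$\mathbf L(\kappa,\chi e^{\kappa\ell^+})=c_\kappa\,\chi(\gamma)\prod_{\mathfrak p\mid p}\Big(\frac{p^\kappa}{\alpha(\kappa)}\Big)^{\mathfrak f_{\mathfrak p}}\tau(\chi_{\mathfrak p})\cdot L(\phi_\kappa/F,\chi,\kappa+1).$$
Here $c_\kappa\ne0$, and $\gamma\in\Gamma_F$ is a fixed element, trivial if $F=\mathbf Q$. These values determine the measure.

Divide $\mathbf L$ by $\chi(\gamma)$ and rescale the $\mu_i$, so that $\mathbf L(0,\cdot)=L_p(E_F)$. For $F=\mathbf Q$, the total mass of $\mu_1$ at $\kappa=0$ is then $L(E,1)/\Omega_E$ [MTT]. According as $F=\mathbf Q$ or $K$, we obtain functions analytic near the origin:
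$$\mathbf L_E(\kappa,s)=\mathbf L(\kappa,e^{(\kappa+s)\ell_{\mathbf Q}}),\qquad \mathbf L_A(\kappa,s,t)=\mathbf L(\kappa,e^{(\kappa+s)\ell^++t\ell^-}).$$

By [Roh], $\mathbf L_E(0,s)$ is not identically zero. With $r$ the analytic rank of $E$, we have
$$\mathbf L_E(\kappa,-s)=(-1)^{r+1}e^{s\log M}\,\mathbf L_E(\kappa,s).\tag{2.6}$$
Indeed, the functional equation of [MTT, I.17] holds with a common sign for infinitely many classical $\kappa$, hence identically, and the sign is read off at $\kappa=0$.

**Lemma 2.5.** *If $\chi$ is unramified at a prime $\mathfrak p\mid p$, then*
$$\chi(\gamma)\,\mathbf L(\kappa,\chi)=\Big(1-\frac1{\alpha(\kappa)\chi(\mathfrak p)}\Big)\sum_i\chi(I_i)\int_Z\chi\,d\mu_i,$$
*where $Z=\mathcal O_{\mathfrak p}\times\prod_{\mathfrak p'\neq\mathfrak p}\mathcal O_{\mathfrak p'}^\times$ and the integrand is independent of the first coordinate.*

*Proof.* We have $\mathcal O_p^\times=Z-(Z\cap\mathfrak p\mathcal O_p)$. Apply (a) to the part removed. Since $\chi$ is trivial on the principal idèle $\beta$, we have $\chi(I_i)\prod_{\mathfrak p'\ne\mathfrak p}\chi_{\mathfrak p'}(\beta)=\chi(I_j)\chi(\mathfrak p)^{-1}$. Finally, $i\mapsto j$ is a permutation. ∎

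## 3. The conjecture over $\mathbf Q$

### 3.1. Preliminaries

In this subsection $E$ has rank one and split multiplicative reduction at $p\ge5$. Put
$$h=h_{\ell_{\mathbf Q}}(P,P),\qquad\lambda=\log y_P,\qquad\Delta=h\log q-\lambda^2,\qquad Q(\kappa,s)=\lambda^2\kappa^2+\Delta s^2 .$$
Thus $\Delta=\det\tilde h_{\ell_{\mathbf Q}}$, and $\lambda\neq0$ because $P$ has infinite order.

The Hida family carries a Galois representation $\mathbf V$, free of rank two over $\mathcal O(U)$, with a symplectic pairing to $\mathcal O(U)(1)$ and with $\mathbf V_0=V_pE$ (see [NP]). At $p$ it has a free quotient $\mathbf V^-$ of rank one. This quotient is an unramified twist of $\langle\epsilon\rangle^{-\kappa}$, where $\langle\epsilon\rangle$ is the pro-$p$ part of the cyclotomic character.

**Theorem 3.1** (Kato). *For classical $\kappa$, let $\mathfrak X_\kappa$ be the Pontryagin dual of the ordinary Selmer group, over the cyclotomic $\mathbf Z_p$-extension $\mathbf Q_\infty$, of $\mathbf V_\kappa$ modulo a lattice. Then $\mathfrak X_\kappa$ is a torsion Iwasawa module. If $\kappa>0$, its characteristic ideal divides the $p$-adic $L$-function $\mathbf L_E(\kappa,\cdot)$ after inverting $p$.*

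This is [Kat, Theorem 17.4 (1), (2)] for $\kappa>0$; see [Gre, Theorem 1.5] for $\kappa=0$. There is no hypothesis on the residual representation.

**Proposition 3.2.** *There are nonzero points $z_j\to0$ in $\overline{\mathbf Q}_p^{\,2}$ such that $\mathbf L_E(z_j)=0$ and $|Q(z_j)|\ll|z_j|^3$.*

*Proof. A determinant.* Let $W=\mathbf V\otimes\langle\epsilon\rangle^s$, over a small disc in $(\kappa,s)$. Let $G$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside $N\infty$, and form the Selmer complex
$$\mathcal C=\operatorname{Cone}\big(R\Gamma(G,W)\to R\Gamma(\mathbf Q_p,W^-)\big)[-1].$$
No conditions are needed at $v\mid M$, because $R\Gamma(\mathbf Q_v,W)$ vanishes at the origin and hence near it. The complex $\mathcal C$ is perfect and commutes with specialisation ([Nek], [Pot, §1]).

At the origin, its $H^1$ is $\tilde H^1_f(\mathbf Q,V_pE)$, with basis $P,q$. Its $H^2$ is the dual space, and its other cohomology vanishes. Near the origin, $\mathcal C$ is therefore represented in degrees $1,2$ by a $2\times2$ matrix $\partial$ of analytic functions with $\partial(0)=0$. Put $\mathcal D=\det\partial$. Then $\mathcal D(z)=0$ exactly when $H^1(\mathcal C_z)\ne0$.

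*Its quadratic term.* The linear part of $\partial$ is the Bockstein map. By duality it is a pairing
$$\pm s\,\tilde h_{\ell_{\mathbf Q}}+\kappa\,\omega$$
on $\tilde H^1_f$, the first term being the definition of the height.

The pairing $\omega$ is alternating. To see this, lift two classes to cochains $x,y$ with values in $\mathbf V$. The trace of $d(x\cup y)=dx\cup y-x\cup dy$ is zero and the pairing on $\mathbf V$ is skew, so $\omega(x,y)+\omega(y,x)=0$.

The class $q$ comes from $H^0(\mathbf Q_p,W_0^-)=\mathbf Q_p$. Its Bockstein thus comes from the derivative of the character $W^-$, an element of $H^1(\mathbf Q_p,\mathbf Q_p)$. Its pairing with $P$ is, up to sign, the local Tate pairing of that derivative with $y_P$. Along $s=\kappa$ the character $W^-$ is unramified, and $y_P$ is a unit, so this pairing vanishes. Hence $\omega(q,P)=\pm\lambda$.

It follows that the determinant of the linear part is $\Delta s^2+\lambda^2\kappa^2$. After rescaling, $\mathcal D=Q+O(3)$.

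*Its zeros.* Let $z=(\kappa,s)\ne0$ be a zero of $\mathcal D$ with $\kappa$ classical. By (2.5) the character $W_z^-$ is nontrivial, so
$$0\neq H^1(\mathcal C_z)=\ker\big(H^1(G,W_z)\to H^1(\mathbf Q_p,W_z^-)\big).$$
Restriction to $\mathbf Q_\infty$ is injective, since $\mathbf V_\kappa$ has no invariants over $\mathbf Q_\infty$. It therefore produces an infinite eigenspace in the Selmer group, so that $\langle\epsilon\rangle^{\pm s}$ lies in the support of $\mathfrak X_\kappa$. The sign is immaterial by (2.6).

By Theorem 3.1, there are only finitely many such $z$ with $\kappa=0$, and those with $\kappa>0$ are zeros of $\mathbf L_E$.

In particular $\mathcal D(0,s)$ has a zero of finite order at $s=0$. Take positive classical $\kappa_j$ tending to $0$ $p$-adically. Weierstrass preparation gives $s_j\to0$ with $\mathcal D(\kappa_j,s_j)=0$, and the points $z_j=(\kappa_j,s_j)$ are as required. ∎

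**Theorem 3.3** (Bertolini–Darmon [BD07, §5]). *Let $m\neq p$ divide $N$ exactly. Suppose that $p$ and $m$ are inert in $K$, that the other primes dividing $N$ split, that $u=1$, and that $L(E',1)\neq0$. Then, with $P=P_K\in E(\mathbf Q)_{\mathbf Q}$,*
$$\mathbf L_E(\kappa,0)=\frac{2\,\Pi\,\lambda^2}{|D|^{1/2}\,\Omega_E\,L(E',1)\,\langle\varphi,\varphi\rangle}\,\kappa^2+O(3).$$

The constant is displayed in [Ven, Remark 2.2]. As noted in [Dis, §3.2], the two inner products used there are $\Pi/2$ and $\langle\varphi,\varphi\rangle/2$; only their ratio matters.

### 3.2. Proof of Theorem A

The auxiliary fields below exist by [FH], since in each case $E'$ has root number $+1$.

*Non-exceptional case.* If $r=0$, then (1.1) is the interpolation property. If $r=1$, choose $K$ as in Theorem 2.3 with $L(E',1)\ne0$. Comparing that theorem with (2.2) gives (1.1) for $E_K$ on the line $s\ell^+$. Now use (2.1) and Lemma 2.1, and divide by $L_p(E',\mathbf 1)=C(E')\mathcal R_{E'}\neq0$.

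*Exceptional case, $r=0$.* This is the argument of [GS]. By (2.6), $\mathbf L_E$ vanishes on $s=0$. On $s=-\kappa$, Lemma 2.5 and (2.5) give $\mathbf L_E=-\mathcal L\kappa\,C(E)+O(2)$. Therefore
$$\mathbf L_E(\kappa,s)=C(E)\,\mathcal Ls+O(2).\tag{3.1}$$

*Exceptional case, $r=1$.* Choose $K$ as in Theorem 3.3. By (2.2), and since heights double over $K$,
$$C(E)=\frac{2\,\Pi}{|D|^{1/2}\,\Omega_E\,L(E',1)\deg f}.$$
By (2.3), the coefficient in Theorem 3.3 is thus $a=C(E)\lambda^2/n$. The lowest homogeneous term of $\mathbf L_E$ is even in $s$ by (2.6), so $\mathbf L_E=a\kappa^2+bs^2+O(3)$. Equivalently,
$$\mathbf L_E=\frac{C(E)}n\,Q+b's^2+O(3)$$
for some constant $b'$.

Evaluate at the points $z_j=(\kappa_j,s_j)$ of Proposition 3.2. Since $\lambda\ne0$, the bound on $Q(z_j)$ forces $|z_j|\ll|s_j|$ for large $j$. Then $|b's_j^2|\ll|s_j|^3$, so $b'=0$. We have proved
$$\mathbf L_E(\kappa,s)=\frac{C(E)}{n}\,(\lambda^2\kappa^2+\Delta s^2)+O(3),\tag{3.2}$$
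whose right-hand side is independent of the choice of $P$.

Setting $\kappa=0$ in (3.1) and (3.2) gives (1.1). ∎

## 4. The conjecture over imaginary quadratic fields

We prove Theorem B. Since $D$ is prime to $N$, the curves $E$ and $E'$ have the same primes of multiplicative reduction, and Theorem A applies to both.

The interpolated values are unchanged when $\chi$ is composed with complex conjugation. Hence $L_p(A,e^{s\ell^++t\ell^-})$ is even in $t$, and so is $\mathbf L_A$ when it is defined. The polynomial $\mathcal R_A(s\ell^++t\ell^-)$ is even in $t$ by the equivariance of $\tilde h$.

If there is at most one exceptional prime, then (2.1) and Lemma 2.1 show that (1.1) holds on the line $t=0$.

### 4.1. Case $\tilde r\le1$

An even function of $t$ has no term of degree at most one involving $t$, so there is nothing more to prove.

### 4.2. Case of two exceptional primes

Here $p=\mathfrak p\mathfrak p^*$, with $\mathfrak p$ induced by the fixed embedding, and $\tilde r=r+2$. Both $E$ and $E'$ are split at $p$, with Tate period $q$. Put
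$$\nu=\ell^-_{\mathfrak p}(p),\qquad\mathcal L^-=\ell^-_{\mathfrak p}(q)/n=\mathcal L+\nu,\qquad L_\pm=\mathcal Ls\pm\mathcal L^-t .$$
If $\mathfrak p^k=(\pi)$, then $k\nu=\log(\bar\pi/\pi)\neq0$. The transcendence of $q$ therefore gives $\mathcal L^-\ne0$.

If $r=1$, let $h,\lambda,\Delta$ be as in §3.1 for whichever of $E,E'$ has rank one. The Gram matrix of $\tilde h_{s\ell^++t\ell^-}$ is then
$$\begin{pmatrix}2hs&\lambda(s+t)&\pm\lambda(s-t)\\ \lambda(s+t)&nL_+&0\\ \pm\lambda(s-t)&0&nL_-\end{pmatrix}.$$
If $r=0$, it is the lower right $2\times2$ block. Hence $\mathcal R_A$ is the value at $\kappa=0$ of the form of degree $r+2$
$$\mathbf R=\begin{cases}L_+L_-&(r=0),\\[2pt] 2hs\,L_+L_--\dfrac{\lambda^2}{n}\Big[\big((s+t)^2-\kappa^2\big)L_-+\big((s-t)^2-\kappa^2\big)L_+\Big]&(r=1).\end{cases}$$
It suffices to show that $H:=\mathbf L_A-C(A)\mathbf R$ is $O(r+3)$.

*The plane $t=0$.* By property (b), for classical $\kappa$ the function $\mathbf L_A(\kappa,s,0)$ is a constant multiple of $\mathbf L_E(\kappa,s)\mathbf L_{E'}(\kappa,s)$. Choose $s_0$ with $\mathbf L_E(0,s_0)\mathbf L_{E'}(0,s_0)\neq0$, and let $\rho(\kappa)$ be the ratio at $s_0$. It is analytic near $0$, and $\rho(0)=\rho$ by (2.1). Since classical points accumulate at $0$,
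$$\mathbf L_A(\kappa,s,0)=\rho(\kappa)\,\mathbf L_E(\kappa,s)\,\mathbf L_{E'}(\kappa,s).$$
On the other hand, $\mathbf R(\kappa,s,0)$ equals $(\mathcal Ls)^2$ if $r=0$, and $2\mathcal Ls(\lambda^2\kappa^2+\Delta s^2)/n$ if $r=1$. So (3.1), (3.2) and (2.1) give $H(\kappa,s,0)=O(r+3)$.

*The plane $s=0$, when $r=1$.* For classical $\kappa>0$ and $\chi$ of finite order on $\Gamma^-$, the root number of $L(\phi_\kappa/K,\chi,\cdot)$ is $-\eta(M)=-\eta(N)=-1$. Thus $\mathbf L_A(\kappa,0,t)=0$ by (b). Also $\mathbf R(\kappa,0,t)=0$, because $L_-=-L_+$ there.

Since $H$ is even in $t$, each of its monomials of degree at most $r+2$ is now divisible by both $t^2$ and $s^r$. Therefore
$$H=c\,s^rt^2+O(r+3)$$
for some constant $c$.

*A curve of zeros.* The character $e^{(\kappa+s)\ell^++t\ell^-}$ is unramified at $\mathfrak p$ when $\kappa+s+t=0$, and its value at $\mathfrak p$ is then $e^{\nu t}$. By Lemma 2.5, $\mathbf L_A$ vanishes on the curve
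$$\kappa+s+t=0,\qquad\alpha(\kappa)e^{\nu t}=1 .$$
By (2.5) this curve is smooth at the origin, with tangent vector
$$v=(\kappa,s,t)=(\nu,\,-\mathcal L^-,\,\mathcal L).$$
So the form $C(A)\mathbf R+c\,s^rt^2$ vanishes at $v$.

At $v$ we have $L_+=0$ and $(s+t)^2=\kappa^2$, whence $\mathbf R(v)=0$. It follows that $c\,(\mathcal L^-)^r\mathcal L^2=0$, so $c=0$.

### 4.3. Case $r=1$, with one exceptional prime

Here $p$ is inert and $\tilde r=2$. We know (1.1) on $t=0$, and both sides are even in $t$. It is thus enough to prove it on $s=0$.

Take $P=P_K$ and put $\lambda^-=\log(y_P/\bar y_P)$. Since $\ell^-_p(q)=0$, we have
$$\mathcal R_A(t\ell^-)=-(\lambda^-t)^2/n.$$

Identify $K_p^\times/\mathbf Q_p^\times$ with $\mathbf P^1(\mathbf Q_p)$ by $\xi\mapsto x=\xi\cdot\infty$. Then $(x-z_0)/(x-\bar z_0)=(\xi/\bar\xi)^{\pm1}$. Define a bounded measure on $\Gamma^-$ by
$$\Theta(\chi)=\sum_{g\in\operatorname{Pic}\mathcal O_K}\chi(g)\int\chi_p(\xi)\,dm_g(\xi).$$
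Each $m_g$ has mass zero, so (2.4) gives
$$\Theta(e^{t\ell^-})=\pm\lambda^-t+O(2).\tag{4.1}$$

Let $\chi$ be a character of $\Gamma^-$ of finite order and conductor $p^j$, $j\ge1$. Then $\Theta(\chi)$ is $a_p(E)^{j-1}u$ times the sum in Theorem 2.4.

Moreover $\tau(\chi_p)=p^j$. Indeed, summing first over the cosets of $(\mathbf Z/p^j)^\times$ gives $\tau(\chi_p)=p^j\chi_p(\sqrt D)$. The image of $\sqrt D\in K_p^\times$ in the torsion-free group $\Gamma^-$ is trivial, because its square is.

Theorem 2.4, followed by (2.3) and (2.2), now gives
$$L_p(A,\chi)=\frac{\Pi}{u^2\,\Omega_A\,\langle\varphi,\varphi\rangle}\,\Theta(\chi)\Theta(\chi^{-1})=\frac{C(A)}n\,\Theta(\chi)\Theta(\chi^{-1}).$$
This holds for infinitely many $\chi$, so it is an identity of measures. By (4.1),
$$L_p(A,e^{t\ell^-})=-C(A)(\lambda^-t)^2/n+O(3),$$
as required. This completes the proof of Theorem B. ∎

**Remark 4.1.** In the situation of §4.2 with $r=1$, let $h^{{\rm norm},+}(P,P)=2(h-\lambda^2/\log q)$ be the norm-adapted cyclotomic height. Expanding $\mathbf R$ shows that the coefficient of $st^2$ in $L_p(A,e^{s\ell^++t\ell^-})$ is
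$$C(A)\Big(-(\mathcal L^-)^2\,h^{{\rm norm},+}(P,P)-\frac{2\lambda^2\nu^2}{\log q}\Big).$$
Theorem C of [Dis] has only the first term, although the second is nonzero. The displayed expression is the one that $({\rm BSD}_p)$ predicts. The difference arises because the terms $\ell_{\mathfrak p}(y_P)^2/\ell_{\mathfrak p}(q)$, which appear on eliminating the periods from the Gram matrix, are not linear in $\ell$.

## References

- [BDGP] K. Barré-Sirieix, G. Diaz, F. Gramain, G. Philibert, *Une preuve de la conjecture de Mahler–Manin*, Invent. Math. 124 (1996).
- [BW] D. Barrera Salazar, C. Williams, *Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism*, Selecta Math. 27 (2021).
- [Bel] J. Bellaïche, *Critical $p$-adic $L$-functions*, Invent. Math. 189 (2012).
- [BG] F. Bergunde, L. Gehrmann, *Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods*, Trans. Amer. Math. Soc. 370 (2018).
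- [BD98] M. Bertolini, H. Darmon, *Heegner points, $p$-adic $L$-functions, and the Cerednik–Drinfeld uniformization*, Invent. Math. 131 (1998).
- [BD07] M. Bertolini, H. Darmon, *Hida families and rational points on elliptic curves*, Invent. Math. 168 (2007).
- [BC] J.-F. Boutot, H. Carayol, *Uniformisation $p$-adique des courbes de Shimura*, Astérisque 196–197 (1991).
- [CST] L. Cai, J. Shu, Y. Tian, *Explicit Gross–Zagier and Waldspurger formulae*, Algebra Number Theory 8 (2014).
- [Col] P. Colmez, *Invariants $\mathcal L$ et dérivées de valeurs propres de Frobenius*, Astérisque 331 (2010).
- [Dis] D. Disegni, *On the $p$-adic Birch and Swinnerton-Dyer conjecture for elliptic curves over number fields*, arXiv:1609.02528 (references are to the 2016 version).
- [Dis17] D. Disegni, *The $p$-adic Gross–Zagier formula on Shimura curves*, Compos. Math. 153 (2017); corrected in Appendix B of *Part II: nonsplit primes*.
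- [FH] S. Friedberg, J. Hoffstein, *Nonvanishing theorems for automorphic $L$-functions on GL(2)*, Ann. of Math. 142 (1995).
- [Gre] R. Greenberg, *Iwasawa theory for elliptic curves*, Lecture Notes in Math. 1716 (1999).
- [GS] R. Greenberg, G. Stevens, *$p$-adic $L$-functions and $p$-adic periods of modular forms*, Invent. Math. 111 (1993).
- [GZ] B. Gross, D. Zagier, *Heegner points and derivatives of $L$-series*, Invent. Math. 84 (1986).
- [Hsi] M.-L. Hsieh, *Hida families and $p$-adic triple product $L$-functions*, Amer. J. Math. 143 (2021).
- [Kat] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).
- [Kol] V. Kolyvagin, *Euler systems*, The Grothendieck Festschrift II (1990).
- [MTT] B. Mazur, J. Tate, J. Teitelbaum, *On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer*, Invent. Math. 84 (1986).
- [Nek] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).
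- [NP] J. Nekovář, A. Plater, *On the parity of ranks of Selmer groups*, Asian J. Math. 4 (2000).
- [PR87] B. Perrin-Riou, *Points de Heegner et dérivées de fonctions $L$ $p$-adiques*, Invent. Math. 89 (1987).
- [PR88] B. Perrin-Riou, *Fonctions $L$ $p$-adiques associées à une forme modulaire et à un corps quadratique imaginaire*, J. London Math. Soc. 38 (1988).
- [Pot] J. Pottharst, *Analytic families of finite-slope Selmer groups*, Algebra Number Theory 7 (2013).
- [Roh] D. Rohrlich, *$L$-functions and division towers*, Math. Ann. 281 (1988).
- [Tak] S. Takahashi, *Degrees of parametrizations of elliptic curves by Shimura curves*, J. Number Theory 90 (2001).
- [Ven] R. Venerucci, *Exceptional zero formulae and a conjecture of Perrin-Riou*, Invent. Math. 203 (2016).
- [Wil] C. Williams, *$P$-adic $L$-functions of Bianchi modular forms*, Proc. London Math. Soc. 114 (2017).
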